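\documentclass[aps,prd,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Bogoliubov--Kubo--Mori Expansion of Araki Relative Entropy and Modular Susceptibility in Interacting Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular susceptibility is the Hessian of the symmetrized Araki relative entropy between a local state and the modular pullback of its commutant restriction. Its identification with the Bogoliubov--Kubo--Mori (BKM) form has rested on an assumed second-order expansion, verified for coherent states of linear fields. We prove this expansion in every vacuum net with the Bisognano--Wichmann property, on every algebra contained in a wedge algebra, for a class of regular local preparations. These may be nonunitary or mixed, may cross the entangling surface, and realize every smooth tangent vector. The proof isolates a defect that measures the failure of the expansion on an arbitrary von Neumann algebra, and shows that it cannot increase under restriction. For a wedge with modular data $J$ and $K=-\log\Delta$, the susceptibility in the direction $\eta$ is $2\langle\eta-J\eta,K\tanh(K/4)(\eta-J\eta)\rangle$. For an interacting scalar field this is a K\"all\'en--Lehmann average of free boost energies. For a conformal scalar primary it is twice an anti-de Sitter canonical energy, with no holographic assumption. The order of the expansion is optimal: in each of these theories, a local source of random sign gives a remainder that is not $O(|g|^{2+\kappa})$ for any $\kappa>0$.
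\end{abstract}

\maketitle

\section{INTRODUCTION}

How quickly do two quantum states become distinguishable as they move apart? For faithful density matrices, relative entropy is quadratic at coincidence and its Hessian is the Bogoliubov--Kubo--Mori (BKM) metric. On the type~III algebras of quantum field theory, Araki relative entropy \cite{Araki} is only lower semicontinuous, and it can be infinite arbitrarily close to the diagonal. A second-order expansion then requires proof.

The question is central to the construction of Chatterjee \cite{Chatterjee}. Given a local algebra $M$ with vacuum modular conjugation $J$, and ambient states $\varpi_g$ starting at the vacuum, that work compares
\begin{equation}
\omega_g(x)=\varpi_g(x),\qquad \widetilde\omega_g(x)=\varpi_g(Jx^*J),\qquad x\in M,
\label{eq:pair}
\end{equation}
through the functional
\begin{equation}
\mathcal S(g)=S_M(\omega_g\Vert\widetilde\omega_g)+S_M(\widetilde\omega_g\Vert\omega_g).
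\label{eq:sym}
\end{equation}
Its main result is that the Hessian $I$ of $\mathcal S$ is twice the BKM form of the reflected-difference tangent. This is derived by assuming that Araki relative entropy has a BKM expansion along the curves considered. The assumption is checked for coherent states of linear fields, and the holographic application also assumes exact complementary recovery. Ref.~\cite{Chatterjee} names this differentiability assumption as its main limitation. It asks about non-Weyl and interacting deformations, and suggests that higher orders may define further response coefficients.

Rigorous information is available for several special families. Bounded perturbations of the modular Hamiltonian are analytic \cite{AraPert,Jencova}. For unitaries belonging to the algebra itself, the entropy is an expectation value of the modular Hamiltonian \cite{Longo,CGP,CMS}. Free coherent states can be treated even when they cross the entangling surface \cite{CGP,CLR}. Beyond these cases, Chialastri, Minz and Sanders bound the entropy of unitary excitations by the modular Hamiltonian of a larger region \cite{CMS}, and Fr\"ob and Sangaletti obtain bounds for nonunitary excitations \cite{FS}. Fr\"ob and Much prove that the Bures Fisher information exists on general von Neumann algebras and is a lower bound for the second-order coefficient of relative entropy \cite{FM}. They note that the latter coefficient might not exist. Perturbative calculations include Refs.~\cite{LLR,FHHPRV,SU} and, for $\lambda\phi^4$ theory, Ref.~\cite{FMP}. We know of no earlier proof of the BKM expansion for perturbations that cross the entangling surface of an interacting theory.

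We give such a proof here. Section~\ref{sec:general} establishes a necessary and sufficient condition for the expansion along differentiable vector families on any von Neumann algebra, and shows that the condition passes to subalgebras. Section~\ref{sec:nets} applies this to local nets. A local source lies inside a sufficiently large wedge, where the condition can be checked using the boost generator. It then holds in every smaller region, although the relative modular operators there remain unknown. This proves the expansion assumed in Ref.~\cite{Chatterjee} for all regular preparations, and gives
\begin{equation}
I=2\ip{\eta-J\eta}{K\tanh(K/4)\,(\eta-J\eta)}
\label{eq:intro}
\end{equation}
for a wedge, where $\eta$ is the tangent vector of the preparation. Sections~\ref{sec:KL} and \ref{sec:ads} evaluate Eq.~\eqref{eq:intro} for interacting scalar fields and conformal primaries. Section~\ref{sec:limits} shows that a third-order coefficient need not exist, and that smoothness of the state curve cannot replace our regularity condition.

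Throughout, ``Hessian'' means twice the coefficient of $g^2$ in an expansion with remainder $o(g^2)$. Inner products are antilinear in the first argument, and $\omega_\xi=\ip{\xi}{\,\cdot\,\xi}$.

\section{Variational Form of Relative Entropy and the BKM Metric}
\label{sec:var}

This section collects known material in the form we need. The variational representation is a version of those of Kosaki and Hiai \cite{Kosaki,Hiai}, and its relation to monotone metrics is due to Lesniewski and Ruskai \cite{LR}.

\subsection{The finite-dimensional (type I) prototype}

For a faithful density matrix $\rho$ with eigenvalues $p_i$ and a Hermitian tangent $X$, the BKM form is
\begin{equation}
\sum_{i,j}\frac{\log p_i-\log p_j}{p_i-p_j}|X_{ij}|^2
=\int_0^1d\lambda\sum_{i,j}\frac{|X_{ij}|^2}{\lambda p_j+(1-\lambda)p_i}.
\label{eq:typeI}
\end{equation}
The integrand is the maximum, over matrices $x$, of
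\[
2\re\operatorname{Tr}(Xx)-\lambda\operatorname{Tr}(\rho x^*x)-(1-\lambda)\operatorname{Tr}(\rho xx^*).
\]
This expression involves only expectation values, so it makes sense in type~III. Large ratios $p_i/p_j$ make the integrand concentrate near $\lambda=0$ and $\lambda=1$. We shall see that such concentration is the only obstruction to the expansion.

\subsection{Von Neumann algebras}

Let $\varphi,\psi$ be faithful normal states on $M$. For $u\in M_*$ and $0<\lambda<1$, set
\begin{equation}
Q_\lambda(u;\varphi,\psi)=\sup_{x\in M}\bigl\{2\re u(x)-\lambda\varphi(x^*x)-(1-\lambda)\psi(xx^*)\bigr\}.
\label{eq:Q}
\end{equation}
This quantity is nonnegative, homogeneous of degree two in $u$, and jointly convex in $(u,\varphi,\psi)$. It cannot increase when the three functionals are restricted to a subalgebra. For Hermitian $u$, the substitution $x\to x^*$ gives $Q_\lambda(u;\varphi,\psi)=Q_{1-\lambda}(u;\psi,\varphi)$. We abbreviate
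\[
Q_\lambda(\varphi,\psi)=Q_\lambda(\varphi-\psi;\varphi,\psi),\qquad Q^\omega_\lambda(u)=Q_\lambda(u;\omega,\omega).
\]

Represent $\varphi$ by a vector $\xi$ in standard form, and let $\Delta_r$ be the relative modular operator of $\psi$ with respect to $\varphi$. Then $M\xi$ is a core for $\Delta_r^{1/2}$, and $\ip{\Delta_r^{1/2}y\xi}{\Delta_r^{1/2}x\xi}=\psi(xy^*)$. If $\mu$ is the spectral measure of $\Delta_r$ in $\xi$, then $S_M(\varphi\Vert\psi)=-\int\log t\,d\mu(t)$ and $\int t\,d\mu(t)=1$.

Put $R=\lambda+(1-\lambda)\Delta_r$. The vectors $v=R^{1/2}x\xi$ are dense. For $u=\varphi-\psi$, the bracket in Eq.~\eqref{eq:Q} equals $2\re\ip{R^{-1/2}(1-\Delta_r)\xi}{v}-\|v\|^2$. Hence
\[
Q_\lambda(\varphi,\psi)=\int\frac{(1-t)^2}{\lambda+(1-\lambda)t}\,d\mu(t).
\]
Multiplied by $1-\lambda$ and integrated over $\lambda$, this kernel gives $t-1-\log t$. Tonelli's theorem and the symmetry $\lambda\leftrightarrow1-\lambda$ yield
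\begin{equation}
S_M(\varphi\Vert\psi)=\int_0^1(1-\lambda)Q_\lambda(\varphi,\psi)\,d\lambda,\qquad
S_M(\psi\Vert\varphi)=\int_0^1\lambda\,Q_\lambda(\varphi,\psi)\,d\lambda.
\label{eq:rep}
\end{equation}

In agreement with Eq.~\eqref{eq:typeI}, we define the BKM form on Hermitian functionals by
\begin{equation}
\gamma_\omega(u,u)=\int_0^1Q^\omega_\lambda(u)\,d\lambda\in[0,\infty].
\label{eq:BKM}
\end{equation}
Each $Q_\lambda^\omega$ is the square of the dual of a Hilbert norm. The functionals with $\gamma_\omega(u,u)<\infty$ therefore form a real vector space, on which $\gamma_\omega$ is a quadratic form.

\subsection{Modular form of the BKM metric}

Let $(M,\Omega)$ be a standard pair with modular data $J$ and $\Delta=e^{-K}$, and let $\omega=\omega_\Omega$. For vectors $h_1,h_2$, define
\[
u_{h_1,h_2}(x)=\ip{h_1}{x\Omega}+\ip{x^*\Omega}{h_2},\qquad u_\delta=u_{\delta,\delta}.
\]
The second term equals $\ip{Jh_2}{\Delta^{1/2}x\Omega}$. With $R_\lambda=\lambda+(1-\lambda)\Delta$, the density argument used above gives
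\begin{equation}
Q^\omega_\lambda(u_{h_1,h_2})=\bigl\|R_\lambda^{-1/2}h_1+(\Delta R_\lambda^{-1})^{1/2}Jh_2\bigr\|^2.
\label{eq:Qmod}
\end{equation}
Both operators on the right are bounded. If $J\delta=-\delta$, then $Q_\lambda^\omega(u_\delta)=\ip{\delta}{(1-\Delta^{1/2})^2R_\lambda^{-1}\delta}$. Since $(1-t^{1/2})^2\log t/(t-1)=\log t\,\tanh(\tfrac14\log t)$, integration gives
\begin{equation}
\gamma_\omega(u_\delta,u_\delta)=\ip{\delta}{K\tanh(K/4)\,\delta}\qquad(J\delta=-\delta),
\label{eq:odd}
\end{equation}
understood as a quadratic form.

\section{Second-Order Expansion of Araki Relative Entropy}
\label{sec:general}

Let $M\subset\mathcal B(\Hh)$, and let $\Omega,\xi_n,\zeta_n$ be unit vectors that are separating for $M$. They need not be cyclic. We call $(\xi_n,\zeta_n)$ a \emph{paired sequence} if, for some positive numbers $\epsilon_n\to0$,
\begin{equation}
\xi_n\to\Omega,\qquad\zeta_n\to\Omega,\qquad\delta_n:=\epsilon_n^{-1}(\xi_n-\zeta_n)\to\delta.
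\label{eq:paired}
\end{equation}
Write $\omega,\varphi_n,\psi_n$ for the corresponding states on $M$. Then
\begin{equation}
u_n(x):=\epsilon_n^{-1}(\varphi_n-\psi_n)(x)=\ip{\delta_n}{x\xi_n}+\ip{x^*\zeta_n}{\delta_n},
\label{eq:un}
\end{equation}
which converges to $u:=u_\delta$.

\subsection{Convergence away from the endpoints}

We first prove that, for each $0<\lambda<1$,
\begin{equation}
\epsilon_n^{-2}Q_\lambda(\varphi_n,\psi_n)=Q_\lambda(u_n;\varphi_n,\psi_n)\longrightarrow Q^\omega_\lambda(u).
\label{eq:pointwise}
\end{equation}
The lower bound uses trial elements of $M$, and the upper bound uses trial elements of $M'$. The same pattern appears in the treatment of the Bures metric in Ref.~\cite{FM}.

For fixed $x$, the bracket in Eq.~\eqref{eq:Q} converges. Taking the supremum afterwards shows that the lower limit is at least $Q^\omega_\lambda(u)$.

For $y\in M'$ we have $\re\ip{y\zeta_n}{x\xi_n}=\re\ip{y^*\xi_n}{x^*\zeta_n}$. Thus
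\[
\re u_n(x)=\re\ip{\delta_n-y\zeta_n}{x\xi_n}+\re\ip{\delta_n+y^*\xi_n}{x^*\zeta_n}.
\]
Completing the two squares in Eq.~\eqref{eq:Q} gives
\begin{equation}
Q_\lambda(u_n;\varphi_n,\psi_n)\le\frac{\|\delta_n-y\zeta_n\|^2}{\lambda}+\frac{\|\delta_n+y^*\xi_n\|^2}{1-\lambda}.
\label{eq:dual}
\end{equation}
Equation~\eqref{eq:pointwise} will follow once we show that
\begin{equation}
Q_\lambda^\omega(u)=\inf_{y\in M'}\left\{\frac{\|\delta-y\Omega\|^2}{\lambda}+\frac{\|\delta+y^*\Omega\|^2}{1-\lambda}\right\}.
\label{eq:nogap}
\end{equation}

Regard $\Hh\oplus\Hh$ as a real Hilbert space, and consider the mutually orthogonal subspaces
\[
G=\{(x\Omega,x^*\Omega):x\in M\},\qquad G'=\{(y\Omega,-y^*\Omega):y\in M'\}.
\]
We claim that $G^\perp=\overline{G'}$. Let $e\in M'$ project onto $\overline{M\Omega}$. For $y\in(1-e)M'e$, we have $y^*\Omega=0$. The vectors $y\Omega$ are dense in $(1-e)\Hh$, because $\Omega$ is cyclic for $M'$. These operators and their adjoints show that $\overline{G'}$ contains $(1-e)\Hh\oplus(1-e)\Hh$.

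On $e\Hh$, the vector $\Omega$ is cyclic and separating for $Me$, whose commutant is $eM'e$. If $(a,b)\in e\Hh\oplus e\Hh$ is orthogonal to $G$, testing with $x$ and $ix$ gives $\ip{a}{x\Omega}+\ip{x^*\Omega}{b}=0$ for all $x$. This says that the adjoint of the Tomita operator maps $b$ to $-a$. That adjoint is the closure of $y\Omega\mapsto y^*\Omega$, $y\in eM'e$ \cite{BR}. Hence $(a,b)\in\overline{G'}$, proving the claim.

Now let $V$ be the closure of $\{(\sqrt\lambda\,a,\sqrt{1-\lambda}\,b):(a,b)\in G\}$. By the claim, $V^\perp$ is the closure of $\{(a/\sqrt\lambda,b/\sqrt{1-\lambda}):(a,b)\in G'\}$. By Eq.~\eqref{eq:Q}, $Q_\lambda^\omega(u)$ is the squared norm of the projection of $(\delta/\sqrt\lambda,\delta/\sqrt{1-\lambda})$ onto $V$. This equals the squared distance of that vector from $V^\perp$, which is Eq.~\eqref{eq:nogap}.

\subsection{The endpoint defect and its monotonicity}

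For $0<\tau<1/2$, put $E_\tau=(0,\tau)\cup(1-\tau,1)$. Define the \emph{defect} of the paired sequence on $M$ by
\begin{equation}
D_M=\lim_{\tau\downarrow0}\ \limsup_{n\to\infty}\ \epsilon_n^{-2}\int_{E_\tau}Q_\lambda(\varphi_n,\psi_n)\,d\lambda\in[0,\infty].
\label{eq:defect}
\end{equation}
Write $\mathcal S_n=S_M(\varphi_n\Vert\psi_n)+S_M(\psi_n\Vert\varphi_n)$. By Eq.~\eqref{eq:rep}, $\mathcal S_n$ is the integral of $Q_\lambda(\varphi_n,\psi_n)$ over $(0,1)$.

Equation~\eqref{eq:dual} with $y=0$ bounds the rescaled integrand by $\|\delta_n\|^2/[\lambda(1-\lambda)]$. Dominated convergence therefore applies on $[\tau,1-\tau]$, and
\[
\limsup_n\epsilon_n^{-2}\mathcal S_n=\int_\tau^{1-\tau}Q^\omega_\lambda(u)\,d\lambda+\limsup_n\epsilon_n^{-2}\int_{E_\tau}Q_\lambda(\varphi_n,\psi_n)\,d\lambda.
\]
As $\tau\downarrow0$, the right side tends to $\gamma_\omega(u,u)+D_M$. If $D_M=0$, it is finite for small $\tau$, so $\gamma_\omega(u,u)<\infty$. In that case the same splitting shows that both integrals in Eq.~\eqref{eq:rep}, divided by $\epsilon_n^2$, converge. Each limit is $\frac12\gamma_\omega(u,u)$, since $Q^\omega_\lambda(u)=Q^\omega_{1-\lambda}(u)$.

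Fatou's lemma controls the lower limit in general. Finally, the integrand of Eq.~\eqref{eq:defect} cannot increase under restriction. We have proved the following statement.

\begin{result}
\label{res:criterion}
Every paired sequence satisfies
\[
\liminf_n\epsilon_n^{-2}\mathcal S_n\ge\gamma_\omega(u,u),\qquad
\limsup_n\epsilon_n^{-2}\mathcal S_n=\gamma_\omega(u,u)+D_M.
\]
One has $D_M=0$ if and only if $\gamma_\omega(u,u)<\infty$ and $\epsilon_n^{-2}\mathcal S_n\to\gamma_\omega(u,u)$. Each of the two relative entropies is then $\frac12\epsilon_n^2\gamma_\omega(u,u)+o(\epsilon_n^2)$. If $M\subset N$ and the vectors are separating for $N$, then $D_M\le D_N$.
\end{result}

Data processing alone would give an $O(\epsilon_n^2)$ bound on a subalgebra. Result~\ref{res:criterion} gives the exact coefficient. It is analogous to the preservation of local asymptotic normality under information loss in classical statistics \cite{LeCamYang}.

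\subsection{Invertible excitations of a standard pair}

Let $(N,\Omega)$ be standard, with modular Hamiltonian $K$. Let $A,B\in N$ be invertible, with $\|A\|,\|B\|\le c$, and suppose that $\xi=A\Omega$ and $\zeta=B\Omega$ are unit vectors. Both are separating for $N$. Denote their states by $\varphi$ and $\psi$.

For $x\in N$, put $z=B^*xA$. Then
\[
\|z\Omega\|^2\le c^2\varphi(x^*x),\qquad\|z^*\Omega\|^2\le c^2\psi(xx^*).
\]
Moreover, $\varphi(x)=\ip{B^{-1}A\Omega}{z\Omega}$ and $\psi(x)=\ip{z^*\Omega}{A^{-1}B\Omega}$. It follows that $(\varphi-\psi)(x)=u_{h_1,h_2}(z)$, where
\begin{equation}
h_1=(B^{-1}A-1)\Omega=B^{-1}(\xi-\zeta),\qquad h_2=(1-A^{-1}B)\Omega=A^{-1}(\xi-\zeta).
\label{eq:h}
\end{equation}
Substitution in Eq.~\eqref{eq:Q} gives $Q_\lambda(\varphi,\psi)\le c^2Q^\omega_\lambda(u_{h_1,h_2})$. Using Eq.~\eqref{eq:Qmod} and $J\Delta J=\Delta^{-1}$, we obtain
\begin{equation}
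Q_\lambda(\varphi,\psi)\le2c^2\bigl(\ip{h_1}{R_\lambda^{-1}h_1}+\ip{h_2}{R_{1-\lambda}^{-1}h_2}\bigr).
\label{eq:inner}
\end{equation}

For real $k$ and $\tau<e^{-2}$,
\[
\int_{E_\tau}\frac{d\lambda}{\lambda+(1-\lambda)e^{-k}}\le\log(1+2\tau e^k)+2\tau\le4\sqrt\tau+\frac{4k^2}{\log(1/\tau)}.
\]
For the last step, set $\ell=\frac12\log(1/\tau)>1$. The logarithm is at most $2\sqrt\tau$ when $k\le\ell$, and at most $2k\le2k^2/\ell$ when $k>\ell$. The spectral theorem now gives
\begin{equation}
\int_{E_\tau}Q_\lambda(\varphi,\psi)\,d\lambda\le8c^2\sum_{j=1,2}\left(\sqrt\tau\,\|h_j\|^2+\frac{\|Kh_j\|^2}{\log(1/\tau)}\right).
\label{eq:tail}
\end{equation}
Along a paired sequence with bounded inverses, Eq.~\eqref{eq:h} gives $\|h_j\|=O(\epsilon_n)$. Since $K\Omega=0$, Eq.~\eqref{eq:tail} and Result~\ref{res:criterion} imply the next statement.

\begin{result}
\label{res:inner}
Let $(A_n\Omega,B_n\Omega)$ be a paired sequence with $A_n,B_n\in N$ invertible. Assume that $\|A_n^{\pm1}\|$ and $\|B_n^{\pm1}\|$ are bounded, and that
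\begin{equation}
\|KB_n^{-1}A_n\Omega\|+\|KA_n^{-1}B_n\Omega\|=O(\epsilon_n).
\label{eq:Kcond}
\end{equation}
Then $D_M=0$ for every von Neumann subalgebra $M\subset N$.
\end{result}

The operators need not belong to $M$, and the hypothesis involves no modular data of $M$.

\section{Modular Self-Duality in Interacting Local Nets}
\label{sec:nets}

\subsection{Local nets and regular preparations}

Let $O\mapsto\A(O)$ be a local net on Minkowski space of dimension $d\ge2$. It is covariant under a positive-energy representation $U$ of the proper orthochronous Poincar\'e group, with Hamiltonian $H$. The vacuum $\Omega$ is, up to a phase, the only translation-invariant unit vector, and it is cyclic for every double-cone algebra.

We assume the Bisognano--Wichmann property \cite{BW}. For the wedge $W=\{x^1>|x^0|\}$, its boosts $\Lambda_W$, and the reflection $r(x^0,x^1,x^\perp)=(-x^0,-x^1,x^\perp)$, this reads
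\[
\Delta^{is}=U(\Lambda_W(-2\pi s)),\qquad J\A(O)J=\A(rO),\qquad JU(\Lambda)J=U(r\Lambda r).
\]
Other wedges follow by covariance. No field equation is assumed.

A \emph{regular family} consists of invertible operators $A_g\in\A(O)$, defined for small $|g|$ and a fixed bounded region $O$, with
\[
A_0=1,\qquad\|A_g\Omega\|=1,\qquad A_g\Omega=\Omega+g\eta+o(g).
\]
We also require the following bounds. For each one-parameter Poincar\'e subgroup, with automorphisms $\alpha_s$, there is a constant $c$ such that $T=A_g$ and $T=A_g^{-1}$ satisfy
\begin{equation}
\|T\|\le c,\qquad\|(\alpha_s(T)-T)(1+H)^{-1}\|\le c|s|,\qquad\|(\alpha_s(T)-T)\Omega\|\le c|sg|
\label{eq:regular}
\end{equation}
for $|s|\le1$. The definition does not depend on the Lorentz frame, because the Hamiltonians of two frames commute and bound each other up to constants.

A \emph{regular preparation} is a finite mixture $\varpi_g=\sum_ip_i\,\omega_{A_{i,g}\Omega}$ of regular families, with fixed weights. Its tangent vector is $\eta=\sum_ip_i\eta_i$, and its tangent functional is $u_\eta$.

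Appendix~\ref{app:regular} establishes three classes of examples. An operator or vector is called smooth if its Poincar\'e orbit is $C^1$ in norm.
\begin{enumerate}
\item[(i)] For any smooth $Z\in\A(O)$, the family $e^{gZ}/\|e^{gZ}\Omega\|$ is regular.
\item[(ii)] Every smooth vector $\eta$ with $\re\ip{\Omega}{\eta}=0$ is the tangent of a regular family, localized in any prescribed double cone.
\item[(iii)] Let $\phi$ be a Hermitian scalar Wightman field affiliated with the net. Suppose that $\|\phi(f)(1+H)^{-1}\|$ is bounded by a Schwartz seminorm of $f$. Then $e^{ig\phi(f)}$ is regular for every real $f\in C_c^\infty$.
\end{enumerate}
Class (iii) includes the interacting $P(\phi)_2$ models in a pure phase \cite{GJ,DF}. In none of the classes is the source required to avoid the entangling surface.

\subsection{The expansion on local algebras}

Let $M$ be a von Neumann subalgebra of a wedge algebra, and let $A_a,B_b$ be regular families. Translate the wedge outward until it also contains both localization regions. Call the resulting algebra $N$. Its modular group $\alpha_s$ is a one-parameter Poincar\'e subgroup.

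The last bound in Eq.~\eqref{eq:regular}, applied to time translations, gives $\|HA_a\Omega\|=O(a)$. Hence $\|(1+H)(A_a\Omega-\Omega)\|=O(a)$. Writing $A=A_a$ and $T=B_b^{-1}$, we have
\begin{align*}
(\Delta_N^{is}-1)TA\Omega={}&\alpha_s(T)(\alpha_s(A)-A)\Omega+(\alpha_s(T)-T)\Omega\\
&+(\alpha_s(T)-T)(A\Omega-\Omega).
\end{align*}
The three terms have norms at most $C|sa|$, $C|sb|$ and $C|sa|$. Divide by $|s|$ and apply Fatou's lemma to the spectral measure of $K_N$. This gives
\begin{equation}
\|K_NB_b^{-1}A_a\Omega\|\le C(|a|+|b|),
\label{eq:Kbound}
\end{equation}
and the same bound holds with the families exchanged.

Take any sequence $(a_n,b_n)\to0$ with $\epsilon_n=(a_n^2+b_n^2)^{1/2}>0$. Pass to a subsequence on which $(a_n,b_n)/\epsilon_n\to(\hat a,\hat b)$. Then $(A_{a_n}\Omega,B_{b_n}\Omega)$ is a paired sequence. Its tangent functional is $\hat au-\hat bv$, where $u,v$ are the tangent functionals of the two families. Equation~\eqref{eq:Kbound} and Result~\ref{res:inner} give $D_M=0$.

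For two mixtures with weights $p_i$ and $p'_j$, use the vectors
\[
\bigoplus_{i,j}\sqrt{p_ip'_j}\,A_{i,a_n}\Omega,\qquad\bigoplus_{i,j}\sqrt{p_ip'_j}\,B_{j,b_n}\Omega,
\]
with $M$ acting diagonally. They form a paired sequence whose tangent is again $\hat au-\hat bv$. By joint convexity of $Q_\lambda$, its defect is at most the average of the defects of the pairs $(i,j)$, and so vanishes.

Choosing $b_n=0$ or $a_n=0$ shows that $\gamma_\omega$ is finite on $u$ and on $v$. It is therefore continuous on their span. Every sequence $(a_n,b_n)\to0$ has a subsequence of the kind just treated, so Result~\ref{res:criterion} gives the main statement.

\begin{result}
\label{res:main}
Let $M$ be any von Neumann subalgebra of a wedge algebra. Let $\varphi_a,\psi_b$ be the restrictions to $M$ of two regular preparations, with tangent functionals $u,v$. Then $\gamma_\omega$ is finite on the span of $u,v$, and
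\begin{equation}
S_M(\varphi_a\Vert\psi_b)=\tfrac12\gamma_\omega(au-bv,au-bv)+o(a^2+b^2).
\label{eq:main}
\end{equation}
\end{result}

Equation~\eqref{eq:main} is the hypothesis of Ref.~\cite{Chatterjee}, including the independence of the coefficient from the curves that realize the tangents. It applies in particular to every bounded region, whether or not its modular flow is geometric.

\subsection{The modular susceptibility}

Now take $M=\A(W)$. Since $\ip{\xi}{Jx^*J\xi}=\ip{J\xi}{xJ\xi}$, the partner in Eq.~\eqref{eq:pair} is the restriction of $\sum_ip_i\,\omega_{JA_{i,g}J\Omega}$.

The operators $JA_{i,g}J$ are localized in a fixed bounded region. They satisfy Eq.~\eqref{eq:regular}, because $JHJ=H$ and conjugation by $r$ permutes the one-parameter subgroups. The partner is thus a regular preparation with tangent $J\eta$. Apply Result~\ref{res:main} in both orders with $a=b=g$. The difference tangent is $u_\delta$ with $\delta=\eta-J\eta$. As $J\delta=-\delta$, Eq.~\eqref{eq:odd} evaluates its BKM form.

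\begin{result}
\label{res:susc}
For every regular preparation with tangent vector $\eta$, the wedge functional \eqref{eq:sym} satisfies $\mathcal S(g)=\frac12Ig^2+o(g^2)$, with
\begin{equation}
I=2\gamma_\omega(u_\delta,u_\delta)=2\ip{\delta}{K\tanh(K/4)\,\delta}<\infty,\qquad\delta=\eta-J\eta.
\label{eq:I}
\end{equation}
\end{result}

The susceptibility therefore depends only on the boost spectrum of the modular-odd part of $\eta$.

\section{Wedge Susceptibility of an Interacting Scalar Field}
\label{sec:KL}

Let $\phi$ be a Hermitian scalar Wightman field on $\Hh$, covariant under $U$. We assume the reflection law of the Bisognano--Wichmann theorem, $J\phi(f)\Omega=\phi(f\circ r)\Omega$ for real $f$. Fix a real $f\in C_c^\infty$ and consider any regular preparation with tangent $\eta=i\phi(f)\Omega$. One exists by class (ii). Under the energy bound of class (iii), one may take $e^{ig\phi(f)}\Omega$ itself. Antilinearity of $J$ gives
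\[
\delta=i\phi(k)\Omega,\qquad k=f+f\circ r.
\]

By the K\"all\'en--Lehmann representation, the two-point function of $\phi$ is a constant plus a superposition of free two-point functions, with a positive mass measure $d\mu(m)$. In $d=2$ this measure has no atom at $m=0$.

The function $\ip{\delta}{\Delta^{is}\delta}$ is the two-point function evaluated on $k$ and its boost. Uniqueness of Fourier transforms shows that the spectral measure of $K$ in $\delta$ is the same superposition of the free spectral measures, apart from an atom at zero. That atom does not contribute to Eq.~\eqref{eq:I}. By Tonelli's theorem, $I=\int I_m\,d\mu(m)$, where $I_m$ is the right side of Eq.~\eqref{eq:I} for the free field $\phi_m$.

To evaluate $I_m$, take $A=e^{ig\phi_m(f)}$ and $B=JAJ$. Up to phases, $B^{-1}A$ and $A^{-1}B$ are $e^{\pm ig\phi_m(k)}$. The resulting coherent vectors satisfy Eq.~\eqref{eq:Kcond} in any wedge containing the supports of $f$ and $f\circ r$. Results~\ref{res:criterion} and \ref{res:inner} therefore identify $I_m$ with the Hessian for this free coherent family.

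That Hessian is known. Let $E_m$ be the causal propagator. The wedge relative entropy of the coherent states with labels $f_1,f_2$ is
\[
2\pi\int_{x^0=0,\,x^1>0}d^{d-1}x\;x^1\,T_{00}[E_m(f_1-f_2)],
\]
also when the Cauchy data cross the edge \cite{CGP,CLR}. Here $f_1-f_2=gk$, and the two orders contribute equally, as in Ref.~\cite{Chatterjee}.

\begin{result}
\label{res:KL}
For every regular preparation with tangent $i\phi(f)\Omega$,
\begin{equation}
I=4\pi\int d\mu(m)\int_{x^0=0,\,x^1>0}d^{d-1}x\;x^1\bigl[(\partial_0E_mk)^2+|\nabla E_mk|^2+m^2(E_mk)^2\bigr].
\label{eq:KL}
\end{equation}
\end{result}

The free-field formula of Ref.~\cite{Chatterjee} is the case of a point mass. Equation~\eqref{eq:KL} is exact in the interaction strength, which enters only through $\mu$.

\section{CANONICAL ENERGY WITHOUT COMPLEMENTARY RECOVERY}
\label{sec:ads}

Suppose that the field of Sec.~\ref{sec:KL} is a scalar primary of dimension $\Delta_\phi>d/2-1$. Put $\nu=\Delta_\phi-d/2$. Scale invariance gives $d\mu(m)=c_\phi^2m^{2\nu+1}dm$, where $c_\phi$ fixes the field normalization.

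On the Poincar\'e patch of $\mathrm{AdS}_{d+1}$ of unit radius, the Klein--Gordon equation with squared mass $\Delta_\phi(\Delta_\phi-d)$ becomes
\[
(\Box+\mathcal D)\chi=0,\qquad\mathcal D=-\partial_z^2+\frac{\nu^2-1/4}{z^2},\qquad\chi=z^{(1-d)/2}\Psi.
\]
The standard boundary condition selects the self-adjoint realization of $\mathcal D$ on $L^2(dz)$ that is diagonalized by the Hankel transform of order $\nu$. The normalizable solution associated with the source $f$ is \cite{BBMS,DR}
\begin{equation}
\Psi_f(z,x)=c_\phi\,z^{d/2}\int_0^\infty dm\;m^{\nu+1}\mathsf J_\nu(mz)\,(E_mf)(x),
\label{eq:bulk}
\end{equation}
where $\mathsf J_\nu$ is the Bessel function. The Cauchy data of $E_mf$ have support in a fixed compact set, are bounded as $m\to0$, and decrease rapidly as $m\to\infty$.

The AdS--Rindler wedge is $W\times\{z>0\}$, and its Killing field is $2\pi$ times the boost. In the normalization of Ref.~\cite{Chatterjee}, canonical energy is twice the corresponding Killing energy:
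\[
E_{\rm can}(\Psi,\Psi)=2\pi\int_{x^0=0,\,x^1>0}d^{d-1}x\;x^1\bigl[\|\partial_0\chi\|^2+\|\nabla\chi\|^2+\|\mathcal D^{1/2}\chi\|^2\bigr],
\]
with norms in $L^2(dz)$.

For $\Psi_k$, the Hankel transform of $\chi$ is $c_\phi m^{\nu+1/2}E_mk$. Plancherel's theorem turns $E_{\rm can}(\Psi_k,\Psi_k)$ into one half of Eq.~\eqref{eq:KL}. Since $r$ reverses time, $E_m(f\circ r)=-(E_mf)\circ r$. Hence $\Psi_k=\Psi_f-\Psi_f\circ r$, with $r$ acting trivially on $z$.

\begin{result}
\label{res:ads}
For a scalar primary as above and every regular preparation with tangent $i\phi(f)\Omega$,
\begin{equation}
I=2E_{\rm can}(\Psi_f-\Psi_f\circ r,\ \Psi_f-\Psi_f\circ r).
\end{equation}
\end{result}

In a conformally covariant net \cite{BGL}, a conformal map transports the statement and its preparations from the wedge to a ball. The Hessian formula of Ref.~\cite{Chatterjee} thus needs no gravitational dual, large-$N$ limit or recovery map. An auxiliary AdS description of second-order relative entropy was derived for Euclidean sources, by formal perturbation theory, in Ref.~\cite{FHHPRV}; see also Refs.~\cite{LVR,SU}. What is added here is a proof, for Lorentzian local preparations, that the quadratic form is the actual limit of the rescaled Araki entropy.

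\section{Limits of the Second-Order Expansion}
\label{sec:limits}

In this section $M=\A(W)$, and $O$ is a bounded region with $\overline O\subset W$. Both constructions use mixtures of unitary excitations inside $W$. Such states agree with the vacuum on $M'$, so $\widetilde\omega_g=\omega$.

\subsection{Absence of a third-order coefficient}

Let $X=X^*\in\A(O)$ be smooth and not a multiple of the identity. Couple it to a source of random sign:
\begin{equation}
\varpi_g=\tfrac12\bigl(\omega_{e^{igX}\Omega}+\omega_{e^{-igX}\Omega}\bigr)=\omega_{\cos(gX)\Omega}+\omega_{\sin(gX)\Omega}.
\label{eq:random}
\end{equation}
This curve is analytic in trace norm. It is a regular preparation with $\eta=0$, so $\mathcal S(g)=o(g^2)$. Suppose that $\mathcal S(g)=O(|g|^{2+\kappa})$ for some $\kappa>0$. We derive a contradiction.

Fix a nonnegative $b\in C_c^\infty((-1,2))$ equal to one on $[0,1]$, and write $b(k)=\int\hat b(s)e^{-isk}ds$. For $\ell>0$, define $x\in M$ by
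\[
x^*=\int\hat b(s)\,e^{is\ell}\Delta^{is}X\Delta^{-is}\,ds.
\]
Then $x^*\Omega=b(K-\ell)X\Omega$. With constants independent of $\ell$,
\[
\|x\|\le C,\qquad\|x\Omega\|=\|\Delta^{1/2}x^*\Omega\|\le Ce^{-\ell/2}.
\]
Let $w(\ell)=\ip{X\Omega}{b(K-\ell)X\Omega}=\ip{\Omega}{xX\Omega}$. For small $g>0$, Eq.~\eqref{eq:random} gives
\[
\omega_g(x^*x)^{1/2}\ge|\ip{\Omega}{x\sin(gX)\Omega}|\ge g\,w(\ell)-Cg^3.
\]

If $x\ne0$, apply data processing to the binary measurement with effect $x^*x/\|x\|^2$. The relative entropy of two binary distributions $(p,1-p)$ and $(q,1-q)$ is at least $(\sqrt p-\sqrt q)^2$. Therefore
\[
\omega_g(x^*x)^{1/2}\le\|x\Omega\|+\|x\|\,\mathcal S(g)^{1/2},
\]
which is trivially true for $x=0$. Combining the estimates,
\[
w(\ell)\le C\bigl(g^2+g^{-1}e^{-\ell/2}+g^{\kappa/2}\bigr).
\]
The choice $g=e^{-\ell/4}$ shows that $w(\ell)$ decreases exponentially. Thus $X\Omega$ lies in the domain of $e^{\varepsilon K}$ for some $\varepsilon>0$. It also lies in the domain of $\Delta^{1/2}=e^{-K/2}$, so it is an analytic vector for the boosts. Appendix~\ref{app:analytic} shows that this forces $X$ to be a scalar.

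\begin{result}
\label{res:third}
For every nonscalar smooth $X=X^*\in\A(O)$, the preparation \eqref{eq:random} satisfies $\mathcal S(g)=o(g^2)$ and
\[
\limsup_{g\to0}\frac{\mathcal S(g)}{|g|^{2+\kappa}}=\infty\qquad\text{for every }\kappa>0.
\]
\end{result}

The remainder in Eq.~\eqref{eq:main} therefore cannot be improved by any power, even for analytic curves in a free theory. A related link between modular spectral tails and nonanalytic relative entropy was recently found for mixtures of conformal energy eigenstates \cite{LMSSW}. Here the tail is forced by localization alone.

\subsection{Smooth curves with an arbitrary Hessian}

Take a nonscalar smooth unitary $V\in\A(O)$, and let $V_t\in M$ be its translate by $t\ge0$ in the $x^1$ direction. The formula for inner unitary excitations \cite{Longo,CMS} and the Poincar\'e commutation relations give
\[
S_M(\omega_{V_t\Omega}\Vert\omega)=\ip{V_t\Omega}{KV_t\Omega}=\ip{V\Omega}{KV\Omega}+2\pi t\ip{V\Omega}{HV\Omega}.
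\]
This is finite, and it tends to infinity with $t$. We can therefore choose translates $V^{(n)}$, $n\ge0$, whose entropies $s_n$ satisfy $2^{n^2}\le s_n<\infty$.

Choose a nonnegative $b\in C_c^\infty((1/2,2))$ with $\sum_{n\in\mathbb Z}b(2^nt)=1$ for $t>0$. For $c>0$ and small $|g|$, set
\begin{equation}
p_n(g)=\frac{c\,g^2\,b(2^n|g|)}{s_n},\qquad p=\sum_{n\ge0}p_n,\qquad
\varpi_g=(1-p)\,\omega_\Omega+\sum_{n\ge0}p_n\,\omega_{V^{(n)}\Omega}.
\label{eq:flat}
\end{equation}
At most two $p_n$ are nonzero at a given $g$. The $j$th derivative of $p_n$ is $O(2^{nj-n^2})$, and it is supported where $|g|$ is of order $2^{-n}$. Thus $\varpi_g$ is $C^\infty$ in trace norm, and all its derivatives vanish at zero. Its restrictions to $M$ are faithful.

For a finite mixture $\varphi=\sum_iq_i\varphi_i$, Donald's identity reads \cite{OP}
\[
\sum_iq_iS_M(\varphi_i\Vert\omega)=S_M(\varphi\Vert\omega)+\sum_iq_iS_M(\varphi_i\Vert\varphi),
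\]
and $0\le S_M(\varphi_i\Vert\varphi)\le-\log q_i$. In Eq.~\eqref{eq:flat}, the left side is $\sum_np_ns_n=cg^2$. The Shannon entropy of the weights vanishes faster than any power of $g$. So does the reverse relative entropy, because $S_M(\omega\Vert\omega_g)\le-\log(1-p)$.

\begin{result}
\label{res:flat}
For every $c>0$ there is a $C^\infty$ curve of normal states, faithful on $M$ and with the same Taylor series as the constant vacuum curve, for which $\mathcal S(g)=cg^2+o(g^2)$.
\end{result}

This curve has zero BKM norm and Hessian $2c$. Smoothness, faithfulness and the existence of a finite Hessian therefore do not together imply the BKM identity. Some condition that controls the endpoint defect is needed.

\section{DISCUSSION AND OUTLOOK}

The identification of modular susceptibility with the BKM form is a theorem for regular local preparations in every vacuum net considered here. It requires neither Gaussian states nor a separation between the source and the entangling surface. Locality places the source in a large wedge, regularity under boosts makes the defect vanish there, and monotonicity carries this to every subalgebra. The free-field and canonical-energy formulas of Ref.~\cite{Chatterjee} then extend, at second order, to interacting theories through their two-point functions.

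The exact quadratic dependence found for coherent states is special to that setting. Result~\ref{res:third} shows that higher response coefficients do not exist for the class of regular preparations as a whole. Our example is a mixed preparation. We have not decided whether the same failure occurs for a pure preparation that crosses the entangling surface.

Two further restrictions remain. Result~\ref{res:main} holds for all bounded regions, but Result~\ref{res:susc} uses a geometric modular conjugation to keep the partner preparation local. For a massive double cone or a thermal half-line, Result~\ref{res:criterion} still gives a lower bound and an exact criterion, but we have not proved that the defect of the modular pair vanishes. We have also not treated Euclidean source preparations, or the gravitational canonical energy associated with stress-tensor sources.

\section*{Data Availability}

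This work is entirely analytic and has no associated data.

\appendix

\section{Regularity of the Local Preparations}
\label{app:regular}

\emph{Classes (i) and (ii).} For a smooth operator, let $\|Z\|_1$ be the sum of $\|Z\|$ and the norms of its derivatives along a basis of the Poincar\'e Lie algebra. Define $\|\eta\|_1$ for smooth vectors in the same way. The operator norm $\|\cdot\|_1$ is submultiplicative, and
\[
\|Z\Omega\|_1\le\|Z\|_1,\qquad\|\alpha_s(Z)-Z\|\le C|s|\,\|Z\|_1.
\]
The analogue of the last bound holds for vectors.

Suppose that $Z_g\in\A(O)$ satisfies $\|Z_g\|_1=o(|g|^{-1/2})$, and that $Z_g\Omega\to\eta_0$ in $\|\cdot\|_1$. The exponential series gives
\[
\|e^{\pm gZ_g}-1\mp gZ_g\|_1=o(g).
\]
Hence $\|e^{\pm gZ_g}\|_1$ is bounded and $\|e^{\pm gZ_g}\Omega-\Omega\|_1=O(g)$. These estimates imply Eq.~\eqref{eq:regular} for $A_g=e^{gZ_g}/\|e^{gZ_g}\Omega\|$. The tangent is $\eta_0-\re\ip{\Omega}{\eta_0}\,\Omega$. Constant $Z_g$ gives class (i).

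For class (ii), let $O_0$ be a double cone with $\overline{O_0}\subset O$. For a smooth function $h$ supported sufficiently near the identity of the Poincar\'e group, put $U(h)=\int h(\Lambda)U(\Lambda)\,d\Lambda$. Along an approximate identity, $U(h)\eta\to\eta$ in $\|\cdot\|_1$. For fixed $h$, the operator $U(h)$ is bounded from $\Hh$ to the smooth vectors with this norm.

If $Y\in\A(O_0)$, then $Z=\int h(\Lambda)U(\Lambda)YU(\Lambda)^*d\Lambda$ is smooth, belongs to $\A(O)$, and satisfies $Z\Omega=U(h)Y\Omega$. Since $\Omega$ is cyclic for $\A(O_0)$, there are smooth $Z_j\in\A(O)$ with $Z_j\Omega\to\eta$ in $\|\cdot\|_1$. Take $Z_g=Z_{j(g)}$, with $j(g)\to\infty$ slowly enough that $\|Z_g\|_1=o(|g|^{-1/2})$. This family is differentiable at $g=0$ on the vacuum, which is all that the definition requires.

\emph{Class (iii).} By the commutator theorem \cite{DF,Frohlich}, $X=\phi(f)$ is essentially self-adjoint on the domain of $H$. For $\kappa>0$, put
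\[
\mathsf h=1+H,\qquad\mathsf h_\kappa=\mathsf h(1+\kappa\mathsf h)^{-1}.
\]
Then $[\mathsf h_\kappa,X]=(1+\kappa\mathsf h)^{-1}[H,X](1+\kappa\mathsf h)^{-1}$. Up to a phase, $[H,X]$ is $\phi(\partial_0f)$. The energy bound therefore gives $\|[\mathsf h_\kappa,X]v\|\le C\|\mathsf h_\kappa v\|$, uniformly in $\kappa$. Differentiating $e^{-igX}\mathsf h_\kappa e^{igX}v$, applying Gr\"onwall's inequality, and letting $\kappa\to0$ yields
\[
\|\mathsf h\,e^{igX}v\|\le e^{C|g|}\|\mathsf h v\|
\]
for $v$ in the domain of $H$.

Let $f_s$ be the transform of $f$ under a one-parameter Poincar\'e subgroup. For such $v$, Duhamel's formula gives
\[
\bigl(e^{ig\phi(f_s)}-e^{ig\phi(f)}\bigr)v=i\int_0^ge^{i(g-t)\phi(f_s)}\phi(f_s-f)\,e^{it\phi(f)}v\,dt.
\]
Every Schwartz seminorm of $f_s-f$ is $O(s)$. The right side consequently has norm at most $C|sg|\,\|\mathsf h v\|$, for either sign of $g$. This proves Eq.~\eqref{eq:regular}. The tangent is $i\phi(f)\Omega$.

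\section{Boost Analyticity of Local Vectors}
\label{app:analytic}

Let $X=X^*\in\A(O)$, with $O$ bounded and $\overline O\subset W$. Suppose that $s\mapsto\Delta^{is}X\Omega$ is real analytic. We show that $X$ is a scalar, by an argument of Reeh--Schlieder type.

Let $n$ be either of the null vectors $n_\pm=(\pm1,1,0,\ldots,0)$. For some $a>0$ we have $O\subset W+an$. The boosts rescale $n$ by an arbitrary positive factor. For each real $t$, it follows that $\Delta^{is}X\Delta^{-is}\in\A(W+tn)$ for all $s$ in a half-line.

Let $B=B^*\in\A(W)'$. Then $B_t=U(tn)BU(-tn)$ commutes with $\A(W+tn)$, so $\ip{B_t\Omega}{\Delta^{is}X\Omega}$ is real on that half-line. By analyticity it is real for every $s$, including $s=0$. Thus
\[
t\longmapsto\ip{B\Omega}{U(-tn)X\Omega}
\]
is a real function. By the spectrum condition, it is the Fourier transform of a finite complex measure supported in a closed half-line with endpoint zero. Reality makes the support symmetric about zero. The measure is therefore concentrated at zero, and the function is constant.

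The vectors $B\Omega$ are total, so $U(tn)X\Omega=X\Omega$. This holds for both $n_+$ and $n_-$, and hence for time translations. The spectrum condition then makes $X\Omega$ invariant under all translations. Uniqueness of the vacuum gives $X\Omega\in\mathbb C\Omega$. Since $\Omega$ is separating for $\A(W)$, the operator $X$ is a scalar.

\begin{thebibliography}{99}
\bibitem{Araki} H. Araki, Publ. Res. Inst. Math. Sci. \textbf{11}, 809 (1976); \textbf{13}, 173 (1977).
\bibitem{Chatterjee} R. Chatterjee, \emph{Modular self-duality, symmetrized relative entropy, and Bogoliubov--Kubo--Mori susceptibility in quantum field theory}, arXiv:2605.19106.
\bibitem{AraPert} H. Araki, Publ. Res. Inst. Math. Sci. \textbf{9}, 165 (1973).
\bibitem{Jencova} A. Jen\v{c}ov\'a, J. Funct. Anal. \textbf{239}, 1 (2006).
\bibitem{Longo} R. Longo, Lett. Math. Phys. \textbf{109}, 2587 (2019).
\bibitem{CGP} H. Casini, S. Grillo, and D. Pontello, Phys. Rev. D \textbf{99}, 125020 (2019).
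\bibitem{CMS} A. Chialastri, C. Minz, and K. Sanders, \emph{Bounds on relative modular Hamiltonians in general QFT}, arXiv:2605.27198.
\bibitem{CLR} F. Ciolli, R. Longo, and G. Ruzzi, Commun. Math. Phys. \textbf{379}, 979 (2020).
\bibitem{FS} M. B. Fr\"ob and L. Sangaletti, \emph{Bounding relative entropy for non-unitary excitations in quantum field theory}, arXiv:2604.18383.
\bibitem{FM} M. B. Fr\"ob and A. Much, \emph{Local quantum metrology: Precision limits for observers in QFT}, arXiv:2611.17948.
\bibitem{LLR} N. Lashkari, H. Liu, and S. Rajagopal, \emph{Modular flow of excited states}, arXiv:1811.05052.
\bibitem{FHHPRV} T. Faulkner, F. M. Haehl, E. Hijano, O. Parrikar, C. Rabideau, and M. Van Raamsdonk, \emph{Nonlinear gravity from entanglement in conformal field theories}, arXiv:1705.03026.
\bibitem{SU} G. S\'arosi and T. Ugajin, \emph{Modular Hamiltonians of excited states, OPE blocks and emergent bulk fields}, arXiv:1705.01486.
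\bibitem{FMP} M. B. Fr\"ob, A. Much, and K. Papadopoulos, \emph{Relative entropy for $\lambda\phi^4$ in the Rindler wedge}, arXiv:2607.07810.
\bibitem{Kosaki} H. Kosaki, J. Operator Theory \textbf{16}, 335 (1986).
\bibitem{Hiai} F. Hiai, \emph{Quantum $f$-divergences in von Neumann algebras I. Standard $f$-divergences}, arXiv:1805.02050.
\bibitem{LR} A. Lesniewski and M. B. Ruskai, J. Math. Phys. \textbf{40}, 5702 (1999).
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed. (Springer, 1987), Sec.~2.5.
\bibitem{LeCamYang} L. Le Cam and G. L. Yang, Ann. Statist. \textbf{16}, 483 (1988).
\bibitem{BW} J. J. Bisognano and E. H. Wichmann, J. Math. Phys. \textbf{16}, 985 (1975); \textbf{17}, 303 (1976).
\bibitem{GJ} J. Glimm and A. Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed. (Springer, 1987).
\bibitem{DF} W. Driessler and J. Fr\"ohlich, Ann. Inst. H. Poincar\'e A \textbf{27}, 221 (1977).
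\bibitem{BBMS} M. Bertola, J. Bros, U. Moschella, and R. Schaeffer, Nucl. Phys. B \textbf{587}, 619 (2000).
\bibitem{DR} M. D\"utsch and K.-H. Rehren, Ann. Henri Poincar\'e \textbf{4}, 613 (2003).
\bibitem{BGL} R. Brunetti, D. Guido, and R. Longo, Commun. Math. Phys. \textbf{156}, 201 (1993).
\bibitem{LVR} N. Lashkari and M. Van Raamsdonk, \emph{Canonical energy is quantum Fisher information}, arXiv:1508.00897.
\bibitem{LMSSW} N. Lashkari, J. Mohanty, B. Shi, Y. Song, and Z. Wang, \emph{Relative entropy of mixtures of excited states in conformal field theory}, arXiv:2612.02581.
\bibitem{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use} (Springer, 1993), Chap.~5.
\bibitem{Frohlich} J. Fr\"ohlich, Commun. Math. Phys. \textbf{54}, 135 (1977).
\end{thebibliography}

\end{document}
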